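\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SP}{\ensuremath{\mathsf{\#P}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\RP}{\ensuremath{\mathsf{RP}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rw}{rw}
\DeclareMathOperator{\sig}{sig}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{On the Complexity of Approximating the Interlace Polynomial}
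\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bl\"aser and Hoffmann proved that exact evaluation of the two-variable
interlace polynomial is \SP-hard at almost every real point. We
determine where \SP-hardness persists if an error factor of
$2^{n^{1-\eps}}$ is allowed. For simple graphs, our classification covers
all complex algebraic points except those on two real half-lines.
Apart from two lines and two points where exact evaluation is easy,
the dividing set is an explicit real region $\cR$. Outside $\cR$,
approximation is \SP-hard. Inside $\cR$, the sign is computable in
polynomial time and an \NP\ oracle suffices for approximation. On the
real half-plane $y\ge1$ we also locate the \NP-hardness threshold:
unless $\RP=\NP$, there is an FPRAS exactly when $y-1\le|x-1|$.
\end{abstract}

\section{Introduction}

The two-variable interlace polynomial of Arratia, Bollob\'as and Sorkin
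\cite{ABS} grew out of the study of Euler circuits. For a graph
$G=(V,E)$ it is
\[
 q(G;x,y)=\sum_{A\subseteq V}(x-1)^{\rk(G[A])}(y-1)^{\nu(G[A])},
\]
where $\rk$ and $\nu$ are the rank and nullity of the adjacency matrix
over $\F_2$, and $0^0=1$. It specializes to the vertex-nullity polynomial
$q_N(G;y)=q(G;2,y)$, to the vertex-rank polynomial $q_R(G;x)=q(G;x,2)$,
and, on the line $x=1$, to the independent set polynomial.

Like the Tutte polynomial, $q$ is hard to evaluate at most points. Such
hardness comes in two strengths. A sum of nonnegative terms can be
approximated with an \NP\ oracle, however hard its exact value may be.
A sum with cancellations can be \SP-hard even to estimate crudely. We
ask which of the two situations occurs at a given point $(x,y)$.

\subsection{Previous work}

Bl\"aser and Hoffmann \cite[Theorem~4.11]{BH} proved that exact
evaluation of $q$ is \SP-hard at almost all real algebraic points,
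leaving four lines open.\footnote{The point $(2,-1)$ has to be removed
from their list of hard points, because of formula \eqref{eq:bbcp}.}
Whistler \cite{Whi} recently proved hardness on the line $y=1$ for
looped circle graphs. For approximation, \cite[Theorem~5.4]{BH} gives
\NP-hardness on the line $x=1$. On that line, Bez\'akov\'a, Galanis,
Goldberg and \v Stefankovi\v c \cite{BGGS} obtained \SP-hardness of
approximation at negative and non-real activities.

More is known about the Tutte polynomial. Goldberg and Jerrum \cite{GJ}
showed that its sign is \SP-hard to compute in large parts of the real
plane. Non-real points are treated in \cite{GGH,BHR}. Results on the
diagonal of the planar Tutte polynomial carry over to the line $x=2$ of
$q$, see \cite[Theorem~4.3]{BH}. In the other direction, Jackson and
Sokal \cite{JS} controlled the sign of the Tutte polynomial by intervals
of weights that are closed under series and parallel reduction. We know
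of no published classification of the approximation problem for the
two-variable interlace polynomial.

\subsection{Our results}

Graphs are simple unless we call them multigraphs. Our lower bounds
hold a fortiori when loops are allowed, as they are in \cite{BH}. Our
upper bounds are claimed for simple graphs. Define
\[
\varphi(y)=\begin{cases}
 1/(1+y) & -1<y\le -1/3,\\
 \tfrac{27}{32}(1-y)^2 & -1/3\le y\le 1/9,\\
 1-\sqrt y & 1/9\le y\le 1/4,\\
 3/4-y & 1/4\le y\le 1/2,\\
 (1-y)^2 & 1/2\le y\le 1,\\
 0 & y\ge1,
\end{cases}
\]
and consider the sets
\begin{align*}
 \cE&=\{(x,y)\in\C^2 : (x-1)^2=(y-1)^2\}\cup\{(0,-1),(2,-1)\},\\
 \cR&=\{(x,y)\in\R^2 : y>-1,\ (x-1)^2\ge\varphi(y)\},\\
 \cL&=\{(x,-1)\in\R^2 : |x-1|>2\}.
\end{align*}
On $\cE$, exact evaluation takes polynomial time
(Section~\ref{sec:weighted}). Our main result is the following.

\begin{thm}\label{thm:main}
Let $x,y$ be complex algebraic numbers and $0<\eps<1$.
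\begin{enumerate}
\item If $(x,y)\notin\cE\cup\cR\cup\cL$, it is \SP-hard to approximate
$|q(G;x,y)|$ within a factor $2^{n^{1-\eps}}$ on $n$-vertex graphs. If
moreover $(x-1)^2$ and $y$ are real, it is \SP-hard to compute the sign
of $q(G;x,y)$.
\item If $(x,y)\in\cR$, the sign of $q(G;x,y)$ is computable in
polynomial time, and $|q(G;x,y)|$ has an FPRAS that uses an \NP\ oracle.
\end{enumerate}
\end{thm}

By Toda's theorem, the first part cannot be extended to any point of
$\cE\cup\cR$ unless the polynomial hierarchy collapses. Note that $\cR$
reaches well below the line $y=1$, where the defining sum has terms of
both signs. On and above that line we can say more.

\begin{thm}\label{thm:upper}
Let $x$ and $y\ge1$ be real algebraic numbers and $0<\eps<1$. If
$y-1>|x-1|$, then $q(G;x,y)$ has no randomized polynomial time
$2^{n^{1-\eps}}$-approximation unless $\RP=\NP$. If $y-1\le|x-1|$, it
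has an FPRAS.
\end{thm}

The algorithm here is a short consequence of the recent FPRAS for common
bases of two matroids \cite{OAI,CL}, which is used nowhere else. As a
by-product, our reductions also show that exact evaluation requires
exponential time at every point outside $\cE$, assuming the counting
exponential time hypothesis (Corollary~\ref{cor:exact}).

Two questions remain open. We do not decide whether approximation is
\SP-hard on the half-lines $\cL$; a corresponding segment of the Tutte
plane is left open in \cite{GJ}. Nor do we decide whether the \NP\
oracle is needed in the part of $\cR$ with $y<1$.

\section{Preliminaries}

\subsection{Weighted Interlace Polynomials}\label{sec:weighted}

Fix an algebraic point $(x,y)$ and put
\[ r=(x-1)^2,\qquad t=y-1. \]
Let $\K=\R$ if $r$ and $t$ are real, and $\K=\C$ otherwise. The rank of a
simple graph is even, so $q$ depends only on $r$ and $t$. If $r=t^2$,
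then $q(G;x,y)=y^n$. If $M$ is the adjacency matrix of $G$, then by
\cite{BBCP}
\begin{equation}\label{eq:bbcp}
 q(G;0,-1)=q(G;2,-1)=(-1)^n(-2)^{n-\rk(I+M)} .
\end{equation}
This disposes of $\cE$. \emph{Until the end of
Section~\ref{sec:region} we assume $r\ne t^2$.}

Following Traldi \cite{Tra}, we give each vertex $v$ a \emph{weight}
$w_v=(b_v,a_v)\in\C^2$ and set
\[
 Z(G;w)=\sum_{A\subseteq V}w(A)\,r^{\rk(G[A])/2}\,t^{\nu(G[A])},
 \qquad w(A)=\prod_{v\in A}a_v\prod_{v\notin A}b_v .
\]
An unweighted graph has all weights equal to $\one=(1,1)$, and then
$Z=q$. The weight $(1,0)$ deletes a vertex. The \emph{ratio} of a nonzero
weight $(b,a)$ is $s=a/b\in\C\cup\{\infty\}$. For a single edge, $Z$ is the
nondegenerate bilinear form
\[ \langle(b,a),(b',a')\rangle=bb'+t(ab'+ba')+raa'. \]
If $r=u^2\neq0$, we may replace $(r,t)$ by $(1,t/u)$ and every weight
$(b,a)$ by $(b,ua)$ without changing $Z$. We call this \emph{rescaling}.

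When $rt\ne0$, we put
\[ Q=t^2/r,\qquad J(Y)=1+\frac{Q}{Y-1}. \]
Thus $Q\notin\{0,1\}$, and $J$ is an involution of $\C\cup\{\infty\}$. A
weight of ratio $s$ has \emph{$Y$-value} $Y=1+ts$ and \emph{$X$-value}
$X=J(Y)=1+t/(rs)$. Rescaling preserves $Q$, $X$ and $Y$.

\subsection{Evaluating and Approximating}

We compute in a fixed number field with a fixed embedding into $\C$.
\SP-hardness refers to polynomial time Turing reductions. A
$c$-approximation of $z\ge0$ is a rational number in $[z/c,cz]$. An FPRAS
returns an $e^{\delta}$-approximation with probability at least $3/4$, in
time polynomial in $n$ and $1/\delta$.

Since $q$ is multiplicative over components, a
$2^{n^{1-\eps}}$-approximation algorithm, applied to polynomially many
disjoint copies of $G$, yields a $1.01$-approximation of $|q(G;x,y)|$.
So it suffices to prove our lower bounds for the factor $1.01$.

Every \SP\ function has an FPRAS with an \NP\ oracle \cite{Sto}. The same
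holds for an exponentially long sum of nonnegative, polynomial time
computable elements of our number field. Indeed, the nonzero terms are
at least $2^{-\mathrm{poly}(n)}$, so they can be scaled and rounded to
integers.

\subsection{The Region $\cR$}

The region $\cR$ enters both halves of the proof through the following
condition. If $Q>0$, then $J$ is a decreasing bijection of
$(-\infty,1)$.

\begin{lem}\label{lem:R}
Let $r>0$ and $y<1$ be real. Then $(x,y)\in\cR$ if and only if there is
an $\ell\in(-1,0]$ with
\begin{equation}\label{eq:ell}
 \ell\le y\qquad\text{and}\qquad \ell\,J(\max(y,\ell^2))\le J(\ell).
\end{equation}
\end{lem}

\begin{proof}
With $\alpha=-\ell$, the second inequality is equivalent to
\begin{equation}\label{eq:h}
 \frac{r}{(1-y)^2}=\frac1Q\ \ge\ h(\alpha):=\frac1{(1+\alpha)^2}
 +\frac{\alpha}{(1+\alpha)(1-\max(y,\alpha^2))}.
\end{equation}
We have to minimize $h$ over $\max(0,-y)\le\alpha<1$. We have
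$h(\alpha)\ge 1/((1+\alpha)^2(1-\alpha))$, with equality if $\alpha^2\ge y$.
This lower bound decreases until $\alpha=1/3$ and increases afterwards.
So for $y\le1/9$ the minimum is at $\max(1/3,-y)$.

For $y\ge1/9$ the minimum lies in $[0,\sqrt y]$. There $h$ is a convex
quadratic function of $1/(1+\alpha)$, with its vertex at $\alpha=1-2y$.
So the minimum is at $\sqrt y$ for $y\le1/4$, at $1-2y$ for
$1/4\le y\le1/2$, and at $0$ for $y\ge1/2$. In each case, substitution
gives $(1-y)^2\min h=\varphi(y)$.
\end{proof}

\section{Graph Transformations}\label{sec:trans}

\subsection{Substituting Gadgets}

A \emph{gadget} is a weighted graph $H$ with a set $P\subseteq V(H)$ of
\emph{ports}. To substitute it for a vertex $v$ of $G$, delete $v$, add
$H$, and join all ports to all former neighbors of $v$. Call
$B\subseteq V(H)$ \emph{inert} if the indicator vector of $P\cap B$ lies
in the column space of the adjacency matrix of $H[B]$. The
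\emph{signature} of the gadget is the pair $(b,a)$ given by
\[
 b=\sum_{B\text{ inert}}w(B)\,r^{\rk(H[B])/2}t^{\nu(H[B])},\qquad
 a=\sum_{B\text{ not inert}}w(B)\,r^{\rk(H[B])/2}t^{\nu(H[B])-1}.
\]
The next lemma is a form of the composition formula of \cite{Tra}.

\begin{lem}\label{lem:subst}
Substituting a gadget for $v$ has the same effect on $Z$ as using its
signature as the weight of $v$.
\end{lem}

\begin{proof}
Let $A\subseteq V(G)-v$ and $B\subseteq V(H)$. View the adjacency matrix
on $A\cup B$ as an alternating form, and let $c$ be the indicator vector
of $P\cap B$.

If $B$ is inert, $c$ is the image of some $z\in\F_2^B$. Add $z$ to the
basis vector of each neighbor of $v$ in $A$. Since $c^Tz=0$, the form
becomes the orthogonal sum of the forms of $G[A]$ and $H[B]$.

Otherwise some $z$ in the radical of $H[B]$ has $c^Tz=1$. This vector
behaves exactly like $v$. The subspace $\ker c^T\subseteq\F_2^B$ is
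orthogonal to $z$ and to $A$, and it has rank $\rk(H[B])$ and nullity
$\nu(H[B])-1$. Summing over $A$ and $B$ proves the lemma.
\end{proof}

For a graph $G$ with a root vertex $\rho$, let $\sig(G,\rho)$ be the
signature of $G-\rho$ with the neighbors of $\rho$ as ports. By the lemma,
\begin{equation}\label{eq:root}
 Z(G;w)=\langle w_\rho,\sig(G,\rho)\rangle .
\end{equation}
As $w_\rho$ varies, this determines the signature. Consequently
Lemma~\ref{lem:subst} also holds for substitution inside a gadget, and
signatures rescale like weights.

\subsection{Twins and Pendant Vertices}

We use three gadgets on two vertices of weights $(b,a)$ and $(b',a')$.
\emph{False twins} are two nonadjacent ports. \emph{True twins} are two
adjacent ports. The \emph{pendant} gadget is an edge whose first vertex
is the only port. The first and last of these underlie the clones and
combs of \cite{BH}. The signatures are
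\begin{equation}\label{eq:ops}
\begin{array}{ll}
 \text{false twins:} & (bb',\ ab'+ba'+taa'),\\
 \text{true twins:} & (bb'+raa',\ ab'+ba'),\\
 \text{pendant:} & (bb'+tba'+raa',\ ab').
\end{array}
\end{equation}
If $rt\ne0$, it follows that false twins have $Y$-value $YY'$ and that
the pendant gadget has $X$-value $XY'$, unless the product is
$0\cdot\infty$. If $r=1$, true twins multiply the quantities
$(1-s)/(1+s)$.

\subsection{Fundamental Graphs}

Let $D$ be a connected loopless multigraph with two distinct terminals
and a number $y_e$ on each edge. Weight a $Q$-coloring of its vertices
by the product of the $y_e$ over the monochromatic edges. Let $Z_=(D;Q)$
and $Z_{\ne}(D;Q)$ be the total weights of the colorings in which the
terminals agree and differ, respectively. Both are polynomials in $Q$.

\begin{lem}\label{lem:network}
Let $rt\neq0$ and $Z_{\ne}(D;Q)\ne0$, and let $F$ be a spanning tree of
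$D$. There is a gadget on the vertex set $E(D)$ in which $e$ has
$X$-value $y_e$ for $e\in F$ and $Y$-value $y_e$ for $e\notin F$, and
whose signature is nonzero with $X$-value $(Q-1)Z_=(D;Q)/Z_{\ne}(D;Q)$.
\end{lem}

\begin{proof}
Rescale so that $r=1$ and $t^2=Q$. Add an edge $\rho$ between the
terminals, with $y_\rho$ arbitrary. Let $G$ be the bipartite graph on
$E(D)+\rho$ which joins each edge outside $F$ to the edges of $F$ on its
fundamental cycle. Put $v_e=y_e-1$. Give $e$ the weight $(v_e/t,1)$ if
$e\in F$, and $(1,v_e/t)$ otherwise.

Let $m=|V(D)|$. For $A\subseteq V(G)$ put $B=A\triangle F$, and let $k(B)$
count the components of $(V(D),B)$. The biadjacency matrix of $G[A]$ has
rank $m-k(B)-|F\setminus A|$, so $\nu(G[A])=|B|+2k(B)-m-1$. With
$c=t^{-m-1}$ we get
\[
 Z(G;w)=c\sum_BQ^{k(B)}\prod_{e\in B}v_e=c\,\bigl(Z_{\ne}+(1+v_\rho)Z_=\bigr).
\]
Comparison with \eqref{eq:root} shows that $\sig(G,\rho)=(b,a)$ satisfies
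$tb+a=ctZ_=$ and $(t-1/t)a=cZ_{\ne}$. Its $X$-value is $(tb+a)/a$.
\end{proof}

\subsection{Replacing Edges}

With freely chosen weights, $Z$ can express classical counting problems.
The gadget below cancels all terms in which linear dependence would
propagate along an edge.

\begin{thm}\label{thm:sim}
There are an algebraic $c\in\K\setminus\{0\}$ and a rational
$\gamma\in[0,1)$ with the following property. From a loopless multigraph
$F$ with vertex weights $\omega_v\in\K^2$ one can construct a graph
$\widehat F$ on at most $|V(F)|+5|E(F)|$ vertices, with weights $w$ in
$\K^2$, such that
\[
 Z(\widehat F;w)=c^{|E(F)|}\sum_{U\subseteq V(F)}\omega(U)\mu(U),\qquad
 \mu(U)=\begin{cases}\gamma^{|E(F[U])|}&t\ne0,\\
 (-1)^{\lfloor|U|/2\rfloor}\,\mathrm{pm}(F[U])&t=0.\end{cases}
\]
Here $\mathrm{pm}$ counts perfect matchings. For $v\in V(F)$ the weight
$w_v$ is a fixed invertible linear function of $\omega_v$, and all other
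weights are algebraic constants. If complex constants are permitted, one
may take $\gamma=0$.
\end{thm}

\begin{proof}
Write $\omega_v=(\beta_v,\alpha_v)$. If $r=0$, only independent sets
contribute to $Z$. Take the simple graph underlying $F$, with
$w_v=(\beta_v,\alpha_v/t)$, $c=1$ and $\gamma=0$.

Let $r\ne0$. Replace each edge $e=vv'$ by five vertices
$h_e,e_0,e_1,e_2,e_3$, where $e_0,\dots,e_3$ have the neighborhoods
\[ \{h_e\},\quad\{h_e,v\},\quad\{h_e,v'\},\quad\{h_e,v,v'\}. \]
For a parameter $\sigma$, give $h_e$ the weight $(0,1)$, give $e_0$ the
weight $(1,-\sigma)$, and give $e_1,e_2,e_3$ the weight $(1,\sigma)$.

The graph is bipartite, and we regard these neighborhoods as columns of
its biadjacency matrix. Every contributing set $A$ contains $h_e$. If it
contains none of the four columns, $h_e$ contributes a factor $t$.
Otherwise add one chosen column to the other chosen columns, and remove
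it together with the row $h_e$. This contributes a factor $r$. What
remains depends on the number of chosen columns.
\begin{itemize}
\item One column leaves nothing. The total weight is $2\sigma$.
\item Two columns leave one of $v$, $v'$, $v+v'$. Each arises from two
complementary pairs, of weights $-\sigma^2$ and $\sigma^2$. These terms
cancel.
\item Three columns leave, after column operations, the two columns $v$
and $v'$. The total weight is $-2\sigma^3$.
\item Four columns leave $v$, $v'$ and a zero column. Including the
factor for the zero column, the weight is $-t\sigma^4$.
\end{itemize}
Put $c=t+2r\sigma$ and $z=-r\sigma^3(2+t\sigma)/c$. Up to the factor $c$,
each edge either disappears or, with weight $z$, attaches a chosen leaf
to each of its ends. What is left is a union of stars. Hence
\[
 Z(\widehat F;w)=c^{|E(F)|}\sum_{D\subseteq E(F)}z^{|D|}\prod_vf_v(\deg_Dv),
\]
where $f_v(0)=b_v+ta_v$ and $f_v(k)=t^{k-1}(tb_v+ra_v)$ for $k\ge1$. As
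$r\ne t^2$, we may prescribe $f_v(0)$ and $f_v(1)$ freely.

If $t=0$, take $\sigma=1$, $f_v(0)=\beta_v$ and $f_v(1)=\alpha_v$. Then
$z=-1$, only matchings $D$ contribute, and the claim follows.

If $t\ne0$, take $f_v(0)=\beta_v+\alpha_v$ and $f_v(1)=t\alpha_v$, so that
$f_v(k)=\beta_v0^k+\alpha_vt^k$. Expanding the product gives the claim
with $\gamma=1+t^2z$. Near $\sigma=0$ we have
$\gamma=1-2rt\sigma^3+O(\sigma^4)$. So some small algebraic $\sigma\in\K$
gives a rational $\gamma\in(0,1)$. For $\gamma=0$ we need $\eta=t\sigma$ to
satisfy $\eta^3(2+\eta)=Q+2\eta\neq0$. The roots of this quartic are
nonzero and sum to $-2$, so one of them differs from $-2$ and will do.
\end{proof}

\section{\SP-Hardness of Approximation}\label{sec:hard}

Throughout this section $(x,y)\notin\cE\cup\cR\cup\cL$.

\subsection{Identifying attainable weights}

Let $T\subseteq\K\cup\{\infty\}$ be the closure of the set of ratios of
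nonzero signatures of unweighted gadgets. Signatures are multilinear in
the weights. So by Lemma~\ref{lem:subst} and continuity, if all weights of
a gadget have ratios in $T$ and its signature is nonzero, then the ratio
of the signature is in $T$.

\begin{prop}\label{prop:dense}
$T=\K\cup\{\infty\}$.
\end{prop}

We need a simple observation. Suppose a closed additive semigroup in
$\C$ contains nonzero elements $z_k\to0$ with $z_k/|z_k|\to d$. Taking
multiples of the $z_k$, we see that it contains the ray $[0,\infty)d$.

\begin{lem}\label{lem:products}
Let $c\ne0$ and $|W|>1$. The closure of the set of finite products of the
numbers $1+c/(W^k-1)$, $k\ge1$, contains $[1,\infty)$ if $c>0$ and $W>1$,
and it contains $(0,1]$ if $c<0$ and $W>1$. It contains $(0,\infty)$ if
$c$ is real and $W<-1$. It contains $\C$ if $W$ is not real.
\end{lem}

\begin{proof}
Apply the observation to the logarithms, which are asymptotic to
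$cW^{-k}$. For non-real $W$, their limiting directions form a coset of a
closed subgroup of the unit circle with at least three elements. Such a
coset spans $\C$ as a convex cone.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense} for $r=0$]
Here $t\notin[0,\infty)$. Let $\Lambda=\{ts:s\in T,\ s\ne\infty\}$. By
\eqref{eq:ops}, $\Lambda$ is closed under $\lambda+\lambda'$ and, for
$\lambda'\neq-1$, under $\lambda/(1+\lambda')$. It contains $t$, hence
$t/(1+kt)\sim1/k$, hence $[0,\infty)$. So $\Lambda$ is also closed under
multiplication by numbers in $(0,1]$, and it is a convex cone. If $t<0$,
this cone is $\R$. If $t$ is not real, note that $\Lambda$ is closed under
division, since $\lambda/\lambda'=\lim_k k\lambda/(1+k\lambda')$. It thus
contains all $t^{-k}$ and equals $\C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense} for $t=0$]
Here $r\notin[0,\infty)$. Rescale by a square root $u$ of $r$ with
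$\operatorname{Re}u\ge0$, so that $r=1$ and $u\in T$. False twins add
ratios, so $\infty\in T$. The pendant gadget with port weight $(0,1)$ then
maps $s$ to $1/s$. As $s/k=1/(k/s)$, the finite elements of $T$ form a
closed convex cone. It is invariant under inversion, and therefore under
conjugation. If $u$ is imaginary, the cone contains $u\R$, which is the
claim after rescaling. Otherwise it is either $\C$ or a sector
$|\arg s|\le\vartheta$ with $0<\vartheta\le\pi/2$.

We leave the sector by means of the positive correlation that Seymour
and Welsh found in the binary matroid $S_8$ \cite{SW}. Let
$\zeta=e^{i\vartheta}$. Take three paths $o\,m_j\,p_j$ with a common end
$o$, and let the $p_j$ be the ports. Give $p_j$, $m_j$ and $o$ the weights
$(1,\zeta)$, $(1,\zeta^{-1})$ and $(1,\zeta z)$. Join a root to the ports. By
\eqref{eq:root}, $b$ and $a$ are the weighted counts of nonsingular
induced subgraphs without and with the root. A graph is nonsingular if
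and only if it has an odd number of perfect matchings. This gives
\[ b=8+12z,\qquad a=\zeta\,(12+16z). \]
For the coefficient $16$, there are $12$ sets with one lone $m_j$ and one
lone $p_{j'}$, and $4$ sets with no lone vertex and an odd number of
pairs $m_jp_j$. The map $z\mapsto(3+4z)/(2+3z)$ has negative
determinant, so it exchanges the upper and lower half-planes. For
$z=e^{-i\delta}$ with small $\delta>0$, all ratios used lie in the sector,
but $\arg(a/b)$ is slightly larger than $\vartheta$. Hence the cone is
$\C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense} for $rt\ne0$]
Let $\cY$ and $\cX=J(\cY)$ be the sets of $Y$-values and $X$-values of the
ratios in $T$. They are closed, $y\in\cY$, and, apart from undefined
products,
\[ \cY\cY\subseteq\cY,\qquad \cX\cY\subseteq\cX . \]
If $\infty\in\cY$, then $1\in\cX$. In that case $\cY\subseteq\cX$, and applying
$J$ gives $\cY=\cX$.

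\medskip\noindent\emph{Step 1. The proposition holds if $\cY$ contains a
finite $Y$ with $|Y|>1$.}
The powers of $Y$ give $\infty\in\cY$, so $\cY$ is invariant under $J$.

Let $\K=\C$. One of $y$ and $Q$ is non-real, so one of $y$, $Y$, $J(Y)$ is
non-real. If $Y$ is real, multiply this element by a large power of $Y$.
In any case we find a non-real $W\in\cY$ with $|W|>1$. Now apply
Lemma~\ref{lem:products} to the numbers $J(W^k)$.

Let $\K=\R$. After squaring we may assume $Y>1$. Suppose that $\cY$ has no
negative element. If $Q<0$, Lemma~\ref{lem:products} gives
$(0,1]\subseteq\cY$. If $Q>0$, it gives $[1,\infty)\subseteq\cY$. In the
latter case $y<1$, because $(x,y)\notin\cR$, so $\cY$ meets $(0,1)$: it
contains $y$ and, if $y=0$, also $J(0)=1-Q\neq0$. In both cases we get
$(0,\infty)\subseteq\cY$. But $J$ takes negative values near $1$, a
contradiction. So $\cY$ has a negative element, and hence an element
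$W<-1$. Lemma~\ref{lem:products} gives $(0,\infty)\subseteq\cY$, and
multiplication by $W$ gives the rest.

\medskip
From now on we assume that all finite elements of $\cY$ have modulus at
most $1$, and we derive a contradiction.

\medskip\noindent\emph{Step 2. We have $0\in\cY$, $0\in\cX$, $|1-Q|\le1$,
and $Q\notin\mathbb Z$.}
First, $Q=2$ and $-1\in\cY$ cannot both hold. True twins of $Y$-value $-1$
would have $Y$-value $-1/3$. This would give $1/3\in\cY$, then
$-J(1/3)=2\in\cX$, and finally $J(2)=3\in\cY$.

Suppose that all finite elements of $\cY$ have modulus exactly $1$. They
form a compact semigroup and hence a group $U$, which contains $y\ne1$.
The finite elements of $\cX$ are those of $J(U\setminus\{1\})$, which lie on
a line, and possibly $1$. For finite nonzero $X\in\cX$, the set
$XU\subseteq\cX$ lies on a circle. It follows that $|U|\le3$.

If $|U|=2$, then $y=-1$ and $-J(-1)\in\{J(-1),1\}$. So $Q=2$, which we have
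just excluded, or $Q=4$, which means $(x,y)\in\cE$. If $|U|=3$, then
$\{J(y),J(\bar y),1\}$ is a coset of $U$ and so equals $U$. The map $J$
cannot fix both $y$ and $\bar y$, as $(y-1)^2\neq(\bar y-1)^2$. Hence
$J(y)=\bar y$, which gives $Q=3$ and $r=-y$. Unweighted true twins now
have $Y$-value $1+2t/(1+r)=-1\notin U$, a contradiction.

So $\cY$ has an element of modulus less than $1$. Its powers give
$0\in\cY$, and then $0=J(y)\cdot0\in\cX$. Thus $1-Q=J(0)\in\cY$. This implies
$|1-Q|\le1$ and $Q\ne2$, so $Q$ is not an integer.

\medskip\noindent\emph{Step 3. The case $\K=\C$.}
We shift $Q$ by joining a clique, as is done for the chromatic polynomial
in \cite{Sok,BHR}. Choose a non-real $Y\in\{y,1-Q\}$. For a large integer
$m$ and $Q'=Q-m$, the number $W=1+Q'/(Y-1)$ is non-real and $|W|>1$.

Let $D'$ consist of internally disjoint paths of lengths
$k_1,k_2,\dots$ between two terminals, with $y_e=Y$ on all edges. With
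$Q'$ colors, a path of length $k$ contributes $(Y-1)^k(W^k-1)/Q'\neq0$ if
its ends have given distinct colors. It contributes $1+Q'/(W^k-1)$ times
as much if the colors are equal.

Form $D$ by adding a clique $K_m$ joined to all vertices of $D'$, with
$y_e=0$ on all new edges. Then $Z_=(D;Q)=Q(Q-1)\cdots(Q-m+1)\,Z_=(D';Q')$,
and likewise for $Z_{\ne}$. The new edges contain a spanning tree. By
Step~2 and Lemma~\ref{lem:network},
\[ \frac{Q-1}{Q'-1}\prod_j\Bigl(1+\frac{Q'}{W^{k_j}-1}\Bigr)\in\cX . \]
By Lemma~\ref{lem:products} these numbers are dense in $\C$, a
contradiction.

\medskip\noindent\emph{Step 4. The case $\K=\R$.}
Now $0<Q<2$, $r>0$ and $-1\le y<1$. We claim that $-1\notin\cY$. Otherwise
both $\cY$ and $\cX$ are closed under negation.

If $Q>1$, consider the involutions $Y\mapsto-Y$ and $Y\mapsto J(-J(Y))$,
which preserve $\cY$. Their pairs of fixed points, $\{0,\infty\}$ and
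$\{1-Q,1\}$, interlace. A M\"obius transformation therefore turns them
into reflections of a circle in two distinct diameters. So finitely many
images of the arc $[1,\infty]$, under the group they generate, cover
$\R\cup\{\infty\}$. As $\cY$ misses the interior of this arc, $\cY$ is
finite. But it contains all powers of $1-Q$, a contradiction.

If $Q<1$, then $y>-1$ since $(x,y)\notin\cL$. By Lemma~\ref{lem:R},
inequality \eqref{eq:h} fails at $\alpha=\max(0,-y)$. So $y<0$ and
$(1-y)^2(1+y)<Q<1$, which forces $y<-1/2$. Then $\cX$ contains
$-J(-y)=Q/(1+y)-1>1$. Its image under $J$ is a finite element of $\cY$
larger than $1$. This contradiction proves the claim.

Thus the least element $\ell$ of $\cY$ satisfies $-1<\ell\le\min(y,0)$. Let
$z=\max(y,\ell^2)\in\cY$. Then $\ell J(z)$ is a finite element of $\cX$. It is
not $1$, for then $\cX=\cY$ would contain $J(z)=1/\ell<-1$. So
$\ell J(z)=J(Y)$ for some $Y\in[\ell,1)$, and therefore
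$\ell J(z)\le J(\ell)$. Lemma~\ref{lem:R} gives $(x,y)\in\cR$, the final
contradiction.
\end{proof}

\subsection{Reducing exact counting to approximation}

We make Proposition~\ref{prop:dense} effective by a covering argument
with contracting maps, in the manner of \cite{BGGS}.

\begin{lem}\label{lem:fast}
Given a nonzero $w\in\K^2$ over our number field and $k\ge1$, one can
construct an unweighted gadget and compute a number $c\ne0$ such that the
signature is $cw'$ with $\|w'-w\|\le2^{-k}\|w\|$. The running time is
polynomial in $k$ and the size of $w$.
\end{lem}

\begin{proof}
Fix one vertex of a two-vertex gadget by substituting an unweighted
gadget for it. The signature is then a linear function of the other
weight. Let $\Gamma$ be the semigroup of M\"obius maps generated by the
invertible ones among these functions. By Proposition~\ref{prop:dense},
the closure $\overline\Gamma$ in $\mathrm{PGL}_2(\K)$ contains the two
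one-parameter groups
\[
 s\mapsto s+s'+tss',\qquad s\mapsto\frac{s}{1+ts'+rss'}
 \qquad(s'\in\K,\ 1+ts'\ne0).
\]
If $r\ne0$, their sets of fixed points $\{\infty,-1/t\}$ and $\{0,-t/r\}$
are disjoint. So their Lie algebras generate $\mathfrak{sl}_2(\K)$. If
$r=0$, they generate the affine group, and $\Gamma$ also contains the
non-affine map $s\mapsto1/(1+ts)$. In both cases
$\overline\Gamma\supseteq\mathrm{PSL}_2(\K)$.

Use the spherical metric on $\K\cup\{\infty\}$. For each point $p$, some
$g\in\Gamma$ has derivative of norm less than $1/8$ at $g^{-1}(p)$. By
compactness, a finite set $\Gamma_0$ of maps serves all $p$. Choose
$\delta>0$ such that each $g\in\Gamma_0$ is $\frac12$-Lipschitz on the
$\delta$-ball around any point where this norm is below $1/4$. Fix
finitely many unweighted gadgets whose ratios form a $\delta$-net.

Let $p_0$ be the ratio of $w$. For $j=1,\dots,m$, find numerically a
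$g_j\in\Gamma_0$ whose derivative at $p_j=g_j^{-1}(p_{j-1})$ has norm below
$1/4$. Take a gadget from the net with ratio within $\delta$ of $p_m$, and
apply the constructions for $g_m,\dots,g_1$. The result has $O(m)$
vertices, and its ratio is within $2^{-m}\delta$ of $p_0$. Its signature is
nonzero and is computed exactly from \eqref{eq:ops}. Take $m=k+O(1)$.
\end{proof}

The following binary search goes back to Goldberg and Jerrum \cite{GJ}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
If $t\ne0$, let $S(F)=\sum_U\gamma^{|E(F[U])|}$. This is the sum in
Theorem~\ref{thm:sim} with all $\omega_v=\one$. It is \SP-hard to compute:
after replacing every edge by $O(|V(F)|)$ parallel edges, its integer
part is the number of independent sets. If $t=0$, let $F$ be bipartite
and let $S(F)$ count its matchings, which is \SP-hard as well \cite{Val}.
This is the sum in Theorem~\ref{thm:sim} with $\omega_v=(1,1)$ on one side
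and $\omega_v=(1,-1)$ on the other.

By telescoping, it suffices to compute $\theta^*=S(F-v)/S(F)$ for a vertex
$v$. This is a rational number in $(0,1]$ with polynomially many bits.
For rational $\theta$, replace $\omega_v$ by $(1,0)-\theta\omega_v$. The sum
becomes $S(F)(\theta^*-\theta)$. Apply Theorem~\ref{thm:sim} and substitute
gadgets from Lemma~\ref{lem:fast} for all vertices. For bounded $\theta$,
errors in the weights are magnified by at most $2^{O(|V(\widehat F)|)}$.
So, for any rational $d\in(0,1]$, we obtain in polynomial time an
unweighted graph $G_\theta$ and a number $c_\theta\ne0$ with
\[
 \bigl|q(G_\theta;x,y)/c_\theta-S(F)(\theta^*-\theta)\bigr|\le d/100 .
\]
Recall that $S(F)\ge1$.

Suppose we know that $\theta^*\in[l,l+d]$. Approximate
$|q(G_\theta;x,y)/c_\theta|$ within a factor $1.02$ at $\theta=l-d$ and at
$\theta=l+2d$. If $\theta^*$ lies in the top quarter of the interval, its
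distances to these two points have ratio at least $7/5$, so the first
estimate is the larger one. For the bottom quarter the second is larger.
We can therefore discard one of these quarters. If $\K=\R$, the sign of
$q(G_\theta;x,y)/c_\theta$ at $\theta=l+d/2$ also lets us discard one of
them. After polynomially many rounds, continued fractions recover
$\theta^*$ exactly.
\end{proof}

\section{The Interlace Polynomial on the Region $\cR$}\label{sec:region}

For $y\ge1$ and real $x$, all terms of $q$ are nonnegative and $q\ge1$.
So Theorem~\ref{thm:main}(2) is immediate there. In
Sections~\ref{sec:cone} and~\ref{sec:sign} we assume $(x,y)\in\cR$ and
$y<1$. We rescale so that $r=1$ and $t=-\tau$, where $\tau=\sqrt Q\ne1$.

\subsection{Pivots and rank-width}

The \emph{cut-rank} of $A\subseteq V$ is the $\F_2$-rank of the adjacency
matrix between $A$ and $V\setminus A$. Let $G$ be connected, and let
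$(A,B)$ be a partition of $V$ of cut-rank $1$. Write $G_A$ for $G[A]$
together with a new \emph{marker} vertex, joined to those vertices of $A$
which have a neighbor in $B$. Then $G_A$ and $G_B$ are connected, and $G$
arises by substituting $G[A]$ for the marker of $G_B$. The partition is a
\emph{split} if $|A|,|B|\ge2$. A connected graph with at least four
vertices and no split has no cut vertex.

Let $\rw(G)$ denote the rank-width of $G$. We use the following known
facts.
\begin{enumerate}
\item[(F1)] For an edge $vz$, the principal pivot transform at $\{v,z\}$
gives a graph $G*vz$ on $V$ with
$\nu((G*vz)[A])=\nu(G[A\triangle\{v,z\}])$ for all $A$ \cite{BrH}. It has
the same cut-rank function as $G$ \cite{Oum}. In particular, pivoting
preserves connectedness, splits and rank-width.
\item[(F2)] We have $\rw(G-v)\ge\rw(G)-1$. For a partition as above,
$\rw(G)=\max(\rw(G_A),\rw(G_B))$ \cite{HOSG}.
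\item[(F3)] For fixed $k$, one can test in polynomial time whether
$\rw(G)\le k$ \cite{HO}. If so, one can find a clique-width expression of
bounded width \cite{OS} and evaluate $Z(G;w)$ in polynomial time
\cite{Cou}.
\end{enumerate}
When $r=1$, (F1) says that $Z$ is unchanged if we pivot on $vz$ and
exchange the two coordinates in each of $w_v$ and $w_z$.

\begin{lem}\label{lem:chain}
Let $G$ be connected, with at least three vertices and a root $\rho$.
Then $V-\rho$ contains a two-element set of cut-rank $1$, or an edge $vz$
such that $G-v$, $G-z$, $(G*vz)-v$ and $(G*vz)-z$ are all connected.
\end{lem}

\begin{proof}
Choose a minimal $A\subseteq V-\rho$ with cut-rank $1$ and $|A|\ge2$. The
set $V-\rho$ is a candidate. Suppose $|A|\ge3$. Subsets of $A$ have the
same cut-rank in $G_A$ as in $G$, so $G_A$ has no split and hence no cut
vertex. Therefore $A$ contains an edge $vz$, and deleting any one vertex
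of $A$ leaves $G$ connected. By (F1), the same set $A$ is minimal in
$G*vz$, so the latter statement holds there too.
\end{proof}

\subsection{An invariant cone}\label{sec:cone}

This step adapts the invariant intervals of Jackson and Sokal \cite{JS},
and the constant $32/27$ arises for the same reason as in their work.
Our interval need not be invariant under the duality $s\mapsto1/s$. This
accounts for the three pieces of $\varphi$ between $1/9$ and $1$.

\begin{lem}\label{lem:cone}
There are numbers $s_-,s_+$ with $0<s_-\le1/s_+<1$ such that the cone
$C=\{(b,a):b>0,\ s_-\le a/b\le s_+\}$ contains the rescaled weight of an
unweighted vertex and is closed under the three operations
\eqref{eq:ops}.
\end{lem}

\begin{proof}
Take $\ell$ as in \eqref{eq:ell}. The function $z\mapsto\ell J(z)$ is
nondecreasing, so $\ell J(y)\le J(\ell)$ and $\ell J(\ell^2)\le J(\ell)$. The
latter says $Q\le(1-\ell)^2(1+\ell)$, that is, $\ell^2\le J(\ell)$. Also
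$\ell<J(\ell)$, since $Q\neq1$.

Put $\beta=\max(y,J(\ell))<1$ and $I=[\ell,\beta]$. Then $y\in I$, and $I$ is
closed under multiplication. We have $J(I)=[J(\beta),J(\ell)]$ with
$J(\beta)=\min(J(y),\ell)$. The inequalities
\[
 \ell J(\beta)=\max(\ell J(y),\ell^2)\le J(\ell),\qquad
 \ell J(\ell)\ge\ell\ge J(\beta)
\]
show that $J(I)\cdot I\subseteq J(I)$.

The $Y$-values in $I$ correspond to the ratios between $s_-=(1-\beta)/\tau$
and $s_+=(1-\ell)/\tau$. The $Y$-value $J(\ell)$ corresponds to $1/s_+$, so
$s_-\le1/s_+<s_+$. We have shown that false twins and the pendant gadget
preserve this range of ratios. So do true twins. Indeed, $(1-s)/(1+s)$
ranges over an interval $[-c,c']$ with $0<c\le c'<1$, which is closed under
multiplication. Finally, each signature in \eqref{eq:ops} has a
coordinate that is visibly positive.
\end{proof}

\begin{lem}\label{lem:expand}
Let $G$ be connected with $n\ge3$ vertices and a root $\rho$, and let all
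weights other than $w_\rho$ lie in $C$. In polynomial time one can write
$Z(G;w)$ as a positive linear combination of at most three values
$Z(G';w')$, identically in $w'_\rho=w_\rho$. Each $G'$ is connected, has
$n-1$ vertices, has its non-root weights in $C$, and satisfies
$\rw(G')\ge\rw(G)-1$. In particular, $\sig(G,\rho)\in C$.
\end{lem}

\begin{proof}
Search for one of the two configurations in Lemma~\ref{lem:chain}. A
two-element set of cut-rank $1$ is one of the gadgets \eqref{eq:ops}. We
replace it by a single vertex and use Lemma~\ref{lem:cone} and (F2).

Otherwise we have an edge $vz$. If $a_z<b_z$, write
$w_z=a_z\one+(b_z-a_z)(1,0)$. This splits off a term for $G-z$, and it
lets us assume that the ratio of $z$ lies in $[1,s_+]$. Then
$(a_z,b_z)\in C$. By (F1),
\[ Z(G;w)=b_vZ(G-v;w)+a_vZ((G*vz)-v;w'), \]
where $w'$ is $w$ with the coordinates of $w_z$ exchanged. The last claim
follows from \eqref{eq:root} by induction, being trivial for two
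vertices.
\end{proof}

\subsection{Determining the sign}\label{sec:sign}

Lemma~\ref{lem:expand} does not yet remove the cancellations, because the
form $\langle\cdot,\cdot\rangle$ may take both signs on $C\times C$. The
remedy is to stop the expansion while the rank-width is still large.

\begin{thm}\label{thm:sign}
There is a constant $k$ such that $Z(G;w)/(1-\tau)>0$ for every connected
graph $G$ with $\rw(G)\ge k$ and all weights in $C$.
\end{thm}

\begin{proof}
Normalize all weights to the form $(1,s_v)$, and put
$\widetilde Z=Z/(1-\tau)$. Let $N_\rho(G)$ be the value of $\widetilde Z$
after $w_\rho$ is replaced by $\one$. We have
$\langle\one,(b,a)\rangle=(1-\tau)(a+b)$. So Lemma~\ref{lem:expand} gives
$N_\rho(G)>0$ for connected $G$ with at least two vertices. By linearity,
\begin{equation}\label{eq:del}
 \widetilde Z(G)=s_zN_z(G)+(1-s_z)\widetilde Z(G-z).
\end{equation}
Suppose that $z\neq\rho$ and that $G$ is connected. Writing $w_z$ as a
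convex combination of $(1,s_+)$ and $(1,0)$ gives
\begin{equation}\label{eq:mono}
 N_\rho(G)\ge(1-s_z/s_+)\,N_\rho(G-z).
\end{equation}

Put $\kappa=(1-s_-)/(1-s_-/s_+)\in(0,1)$. We first show that there is a
constant $K>0$ with
\begin{equation}\label{eq:decay}
 \widetilde Z(G)\ge-K\kappa^{\rw(G)}N_\rho(G)
\end{equation}
for all connected rooted graphs with at least two vertices. By
compactness, we can choose $K$ so that this holds for two vertices. For
larger graphs we use induction and Lemma~\ref{lem:chain}. Replacing a
two-element set of cut-rank $1$ by a vertex preserves the rank-width,
and it multiplies $\widetilde Z$ and $N_\rho$ by the same positive number.
In the other case we have an edge $vz$. If $s_v,s_z>1$, we pivot on it.
This inverts both ratios and keeps the weights in $C$. So we may assume
that $s_z\le1$ and that $G-z$ is connected. Then
$1-s_z\le\kappa(1-s_z/s_+)$. By \eqref{eq:del}, induction, (F2) and
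\eqref{eq:mono},
\[
 \widetilde Z(G)\ge-(1-s_z)K\kappa^{\rw(G)-1}N_\rho(G-z)
 \ge-K\kappa^{\rw(G)}N_\rho(G).
\]
This proves \eqref{eq:decay}.

Choose $k\ge2$ with $K\kappa^{k-1}<s_-^2(1-1/s_+)$, and let $\rw(G)\ge k$.
If $G$ has a split $(A,B)$, then $\rw(G_B)=\rw(G)$, say. Replace $A$ by
one vertex whose weight is its signature, which lies in $C$ by
Lemma~\ref{lem:expand}. We may thus assume that $G$ has no split, and so
no cut vertex.

We may also assume that two vertices $z,\rho$ have ratios at most $1$.
Otherwise some edge has both ratios above $1$, and we pivot on it. Let
$N$ be the value of $\widetilde Z$ when both $w_z$ and $w_\rho$ are
replaced by $\one$. Then
\[
 N_z(G)=s_\rho N+(1-s_\rho)N_z(G-\rho)\ge s_-N
 \ge s_-(1-1/s_+)N_\rho(G-z),
\]
where the last step is \eqref{eq:mono} with $w_z=\one$. Now
\eqref{eq:del}, together with \eqref{eq:decay} for $G-z$, gives
\[
 \widetilde Z(G)\ge\bigl(s_-^2(1-1/s_+)-K\kappa^{k-1}\bigr)N_\rho(G-z)>0.
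 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We may assume that $G$ is connected. If $\rw(G)\le k$, we compute $q$
exactly by (F3). Otherwise its sign is that of $1-\tau$. Apply
Lemma~\ref{lem:expand} recursively, and stop each branch when the
rank-width first becomes at most $k$. It is then exactly $k$.

This expresses $q$ as a sum over the leaves of a tree of depth at most
$n$ with at most three children per node. By Theorem~\ref{thm:sign}, all
terms have the same sign. Along a branch, weights are only combined by
fixed linear and bilinear maps, and no weight is duplicated. So bit
lengths stay polynomial, and by (F3) each term is computable in
polynomial time from its branch. Such a sum has an FPRAS with an \NP\
oracle.
\end{proof}

\subsection{Summing up}

Theorem~\ref{thm:main} is now proved. The line $x=2$ avoids $\cL$, so for
the original one-variable polynomial no point is left undecided.

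\begin{cor}
Let $y$ be algebraic. Approximating $|q_N(G;y)|$ within $2^{n^{1-\eps}}$
is \SP-hard unless $y=-1$ or $y\in[1-\sqrt{32/27},\infty)$. At those
points there is an FPRAS with an \NP\ oracle. \qed
\end{cor}

For exact evaluation, the defining sum gives an algorithm with running
time $2^n\mathrm{poly}(n)$. Under the counting exponential time hypothesis
(\#ETH), this is optimal up to the constant in the exponent.

\begin{cor}\label{cor:exact}
At every algebraic point outside $\cE$, exact evaluation of $q$ is
\SP-hard, and it is impossible in time $2^{o(n)}$ unless \#ETH fails.
\end{cor}

\begin{proof}
Unweighted gadgets have infinitely many ratios. Outside $\cR\cup\cL$ this
follows from Proposition~\ref{prop:dense}. On $\cR\cup\cL$, taking $j$ true
twins if $r\neq1$, or $j$ false twins if $r=1$, gives distinct ratios for
$j=1,2,\dots$

By Theorem~\ref{thm:sim} with $\gamma=0$, the number of independent sets
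($t\ne0$) or of perfect matchings ($t=0$) of $F$ is determined by one value
$Z(\widehat F;w)$. Here $\widehat F$ has $n=O(|V(F)|+|E(F)|)$ vertices and
$O(1)$ distinct weights. Both counting problems are \SP-hard \cite{Val},
and under \#ETH neither can be solved in time $2^{o(|V(F)|+|E(F)|)}$
\cite{Cur}.

We use Curticapean's block interpolation \cite{Cur}. Partition the
vertices into $n/d+O(1)$ blocks, each with at most $d$ vertices of equal
weight. Then $Z$ is homogeneous of degree at most $d$ in the weight of
each block. Using $d+1$ gadgets with distinct ratios, we interpolate it
from $(d+1)^{n/d+O(1)}$ values of $q$ on graphs with $O_d(n)$ vertices.
Letting $d$ be an arbitrarily large constant gives the time bound. On
$\cR\cup\cL$, the choice $d=n$ gives a polynomial time reduction.
Elsewhere, \SP-hardness follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Approximability on the Half-Plane $y\ge1$}

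We now prove Theorem~\ref{thm:upper}. For hardness we encode cuts by the
two phases of a random bipartite gadget, as Sly does for the hard-core
model \cite{Sly}. Here the phases come from the fact that all submatrices
of a random matrix have nearly full rank.

\begin{proof}[Proof of Theorem~\ref{thm:upper}, hardness]
The case $x=1$ is \cite[Theorem~5.4]{BH}. Otherwise put
$u=|x-1|/t\in(0,1)$, so that $q(G;x,y)=\sum_At^{|A|}u^{\rk(G[A])}$. Let
$y_j=1+tu^j$. Then $y_0>y_2$ and $y_0y_2-y_1^2=t(1-u)^2>0$.

Let $F$ be an instance of \textsc{Max-Cut} with vertices $1,\dots,n$ and
$m\ge1$ edges. Put $N=n^4m$ and $M=cmN$, where the integer constant $c$
satisfies $(y_0y_2/y_1^2)^c\ge(y_0/y_2)^2$. For each vertex $i$ take two
\emph{linked} blocks $B_i^0,B_i^1$ of $M$ vertices each. For each edge $ij$
take two \emph{connector} blocks of $N$ vertices each. Link one of them to
$B_i^0$ and $B_j^1$, and the other to $B_i^1$ and $B_j^0$. Form $G=(V,E)$ by
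including every edge between linked blocks independently with
probability $1/2$.

Let $d=2\lceil\sqrt{|V|}\rceil$. A uniformly random $k\times k'$ matrix over
$\F_2$ with $k\le k'$ has rank at most $k-d$ with probability at most
$4\cdot2^{d(k-d)}2^{-dk'}\le4\cdot2^{-d^2}$, by a union bound over the
$d$-dimensional subspaces that could lie in its left kernel. The adjacency
matrix has at most $4^{|V|}$ submatrices. So with high probability the
following holds. Every submatrix with rows in one block $B_i^0$ or
$B_i^1$, and with columns in blocks linked to it, has rank at least its
smaller dimension minus $d$. Assume this.

For $\chi\in\{0,1\}^n$, call the blocks $B_i^{\chi_i}$ \emph{heavy} and the
blocks $B_i^{1-\chi_i}$ \emph{light}. Exactly $\mathrm{cut}(\chi)$
connectors are linked to no heavy block. Together with the heavy blocks
they form an independent set, and $\rk(G[A])$ is at most twice the number
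of vertices of $A$ outside this set. Hence
\[
 q(G;x,y)\ge\Phi(\chi):=(y_0y_2)^{Mn}\,y_2^{2mN}\,(y_0/y_2)^{N\,\mathrm{cut}(\chi)} .
\]

For an upper bound, assign to each $A$ a vector $\chi$ such that every
heavy block contains at least as many vertices of $A$ as its light
partner. Let $H_i=A\cap B_i^{\chi_i}$. Let $C_i$ consist of the vertices of
$A$ whose block is linked to $B_i^{\chi_i}$ but to no heavy block of smaller
index. The matrix with rows $\bigcup H_i$ and columns $\bigcup C_i$ is block
triangular, and $\bigcup H_i$ is independent. Therefore
\[ \rk(G[A])\ge2\sum_i\min(|H_i|,|C_i|)-2nd . \]
Classify the sets $A$ by $\chi$ and by $D=\{i:|C_i|>|H_i|\}$. A class with
$D=\emptyset$ contributes at most $u^{-2nd}\Phi(\chi)$ to $q$. In any class,
the $i$th minimum is at least $|A\cap B_i^{1-\chi_i}|$, and for $i\in D$ it is
at least $\frac12|A\cap(B_i^0\cup B_i^1)|$. So a class with $D\ne\emptyset$
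contributes at most
\[
 u^{-2nd}(y_0y_2)^{M(n-1)}\,y_1^{2M}\,y_0^{2mN}\le u^{-2nd}\Phi(\chi),
\]
by the choice of $M$. Altogether,
\[ \max_\chi\Phi(\chi)\le q(G;x,y)\le4^nu^{-2nd}\max_\chi\Phi(\chi). \]
We have $nd=O(n\sqrt{nmN})=o(N)$. So for large $n$, a constant factor
approximation of $q(G;x,y)$ determines the size of a maximum cut of $F$.
A randomized polynomial time approximation algorithm would give
$\NP\subseteq\mathsf{BPP}$, and hence $\RP=\NP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}, algorithm]
We use the theorem of \cite{OAI,CL}: there is an FPRAS for the number of
common bases of two matroids of equal rank given by independence oracles.
Chen and Liu \cite{CL} apply it to Euler tours by an encoding similar to
the one below.

The point $(1,1)$ is trivial. So let $u=|x-1|>0$ and $\tau=t/u\in[0,1]$.
Then
\[
 q(G;x,y)=\sum_Au^{|A|}\tau^{\nu(G[A])}
 =\sum_{k=0}^nc_k\sum_{A:\ \nu(G[A])\le k}u^{|A|},
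\]
where $c_k=\tau^k-\tau^{k+1}\ge0$ for $k<n$ and $c_n=\tau^n$. It suffices to
approximate each inner sum.

Let $M$ be the adjacency matrix. On the columns of $(I\mid M)$ consider
the matroid with rank function $S\mapsto\min(|S|,\rk(S)+k,n)$. Consider
also the partition matroid whose classes are the pairs of columns
belonging to the same vertex. A basis of the latter takes the columns of
$M$ on some set $A$ and the columns of $I$ elsewhere. These columns have
$\F_2$-rank $n-\nu(G[A])$. So the common bases correspond to the sets $A$
with $\nu(G[A])\le k$.

For accuracy $\delta$, approximate $u$ within a factor $e^{\delta/(2n)}$ by a
fraction $p/p'$ with $p,p'=O(n/\delta)$. In both matroids, replace each
column of $M$ by $p$ parallel copies and each column of $I$ by $p'$
parallel copies. The number of common bases, divided by $(p')^n$,
approximates the inner sum within $e^{\delta/2}$.
\end{proof}

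Theorems~\ref{thm:main} and~\ref{thm:upper} together settle the
vertex-rank polynomial.

\begin{cor}
Let $x$ be algebraic. Approximating $|q_R(G;x)|$ is \SP-hard if $x$ is not
real. If $0<x<2$, it is \NP-hard under randomized reductions and possible
with an \NP\ oracle. For all other real $x$ there is an FPRAS. \qed
\end{cor}

\begin{thebibliography}{HOSG08}

\bibitem[ABS04]{ABS}
R.~Arratia, B.~Bollob\'as, and G.~B. Sorkin.
A two-variable interlace polynomial.
\emph{Combinatorica} 24:567--584, 2004.

\bibitem[BBCP02]{BBCP}
P.~N. Balister, B.~Bollob\'as, J.~Cutler, and L.~Pebody.
The interlace polynomial of graphs at $-1$.
\emph{European J. Combin.} 23:761--767, 2002.

\bibitem[BGG\v S17]{BGGS}
I.~Bez\'akov\'a, A.~Galanis, L.~A. Goldberg, and D.~\v Stefankovi\v c.
Inapproximability of the independent set polynomial in the complex plane.
arXiv:1711.00282.

\bibitem[BH08]{BH}
M.~Bl\"aser and C.~Hoffmann.
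On the complexity of the interlace polynomial.
STACS 2008. Full version: arXiv:0707.4565.

\bibitem[BHR22]{BHR}
F.~Bencs, J.~Huijben, and G.~Regts.
Approximating the chromatic polynomial is as hard as computing it exactly.
arXiv:2211.13790.

\bibitem[BrH11]{BrH}
R.~Brijder and H.~J. Hoogeboom.
Nullity invariance for pivot and the interlace polynomial.
\emph{Linear Algebra Appl.} 435:277--288, 2011.

\bibitem[CL26]{CL}
X.~Chen and K.~Liu.
An FPRAS for counting common bases of two matroids.
arXiv:2610.06724.

\bibitem[Cou08]{Cou}
B.~Courcelle.
A multivariate interlace polynomial and its computation for graphs of
bounded clique-width.
\emph{Electron. J. Combin.} 15:R69, 2008.

\bibitem[Cur18]{Cur}
R.~Curticapean.
Block interpolation: A framework for tight exponential-time counting
complexity.
\emph{Inform. and Comput.} 261:265--280, 2018.

\bibitem[GGH20]{GGH}
A.~Galanis, L.~A. Goldberg, and A.~Herrera-Poyatos.
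The complexity of approximating the complex-valued Potts model.
arXiv:2005.01076.

\bibitem[GJ14]{GJ}
L.~A. Goldberg and M.~Jerrum.
The complexity of computing the sign of the Tutte polynomial.
\emph{SIAM J. Comput.} 43:1921--1952, 2014.

\bibitem[HO08]{HO}
P.~Hlin\v en\'y and S.~Oum.
Finding branch-decompositions and rank-decompositions.
\emph{SIAM J. Comput.} 38:1012--1032, 2008.

\bibitem[HOSG08]{HOSG}
P.~Hlin\v en\'y, S.~Oum, D.~Seese, and G.~Gottlob.
Width parameters beyond tree-width and their applications.
\emph{Comput. J.} 51:326--362, 2008.

\bibitem[JS09]{JS}
B.~Jackson and A.~D. Sokal.
Zero-free regions for multivariate Tutte polynomials (alias Potts-model
partition functions) of graphs and matroids.
\emph{J. Combin. Theory Ser. B} 99:869--903, 2009.

\bibitem[Ope26]{OAI}
OpenAI.
Approximate counting of common bases of two matroids.
Preprint, September 2026, \texttt{github.com/openai/math}.

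\bibitem[OS06]{OS}
S.~Oum and P.~Seymour.
Approximating clique-width and branch-width.
\emph{J. Combin. Theory Ser. B} 96:514--528, 2006.

\bibitem[Oum05]{Oum}
S.~Oum.
Rank-width and vertex-minors.
\emph{J. Combin. Theory Ser. B} 95:79--100, 2005.

\bibitem[Sly10]{Sly}
A.~Sly.
Computational transition at the uniqueness threshold.
In \emph{FOCS 2010}, pages 287--296.

\bibitem[Sok04]{Sok}
A.~D. Sokal.
Chromatic roots are dense in the whole complex plane.
\emph{Combin. Probab. Comput.} 13:221--261, 2004.

\bibitem[Sto85]{Sto}
L.~Stockmeyer.
On approximation algorithms for \#P.
\emph{SIAM J. Comput.} 14:849--861, 1985.

\bibitem[SW75]{SW}
P.~D. Seymour and D.~J.~A. Welsh.
Combinatorial applications of an inequality from statistical mechanics.
\emph{Math. Proc. Cambridge Philos. Soc.} 77:485--495, 1975.

\bibitem[Tra10]{Tra}
L.~Traldi.
Weighted interlace polynomials.
\emph{Combin. Probab. Comput.} 19:133--157, 2010.

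\bibitem[Val79]{Val}
L.~G. Valiant.
The complexity of enumeration and reliability problems.
\emph{SIAM J. Comput.} 8:410--421, 1979.

\bibitem[Whi26]{Whi}
W.~Whistler.
Counting spanning quasi-trees of ribbon graphs: determinants and
\#P-completeness.
arXiv:2607.19713.

\end{thebibliography}

\end{document}
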